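\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bD}{{\boldsymbol{\Delta}}}
\newcommand{\bSigma}{{\boldsymbol{\Sigma}}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\ba}{\boldsymbol{\mathsf{a}}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Lam}{\mathcal{L}^a_{\fsp_4}(\bSigma,\bQ)}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\tri}{\triangle}
\tikzset{one/.style={red,thick},
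  two/.style={red,thick,double,double distance=1.3pt},
  light/.style={green!50!black,semithick},
  heavy/.style={green!50!black,line width=2.4pt}}

\title[Intersection coordinates via disjoint paths]
{Intersection coordinates of bounded $\mathfrak{sp}_4$-laminations via disjoint paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishibashi, Sun and Yuasa proved that the rational bounded $\mathfrak{sp}_4$-laminations on a marked surface are parametrized by their intersection numbers with the $\mathfrak{so}_5$-webs of a decorated triangulation. We give a short self-contained proof. Systems of disjoint paths in the universal cover compute the intersection numbers, the resulting formulas are inverted explicitly, and a curvature count controls the gluing of triangles. The proof uses no skein algebra, no cluster mutation and no theory of minimal positions.
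\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Laminations and tropical points}
A multicurve on an ideally triangulated surface is determined by its intersection numbers with the edges. If the curves carry rational weights, which may be negative on peripheral curves, then every rational vector occurs exactly once. This is how Fock and Goncharov \cite{FG06} realize the rational tropical points of the moduli space of decorated $SL_2$-local systems. For Lie algebras of rank two, the natural replacement for multicurves is given by Kuperberg's non-elliptic webs \cite{Kup96}.

\subsection{Earlier work in rank two}\mbox{}

\paragraph{\textbf{The case $\fsl_3$.}}
Coordinates for non-elliptic $\fsl_3$-webs were found by Douglas--Sun \cite{DS24} and by Frohman--Sikora \cite{FS22}. Both cut a web into standard pieces in the triangles and ladders along the edges. The first proof is topological, while the second relies on the linear independence of webs in the skein algebra. Kim \cite{Kim} passed from webs to laminations, and Shen--Sun--Weng \cite{SSW} expressed the Douglas--Sun coordinates as intersection numbers with dual webs.

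\paragraph{\textbf{The case $\fsp_4$.}}
Ishibashi, Sun and Yuasa \cite{ISY} defined the space $\Lam$ of rational bounded $\fsp_4$-laminations on a marked surface $\bSigma$, attached intersection coordinates $\ba^\bD$ to each decorated triangulation $\bD$, and proved that they are bijective. Their proof, the only earlier one known to us, has three parts. The triangle is handled with a Hilbert basis, tropical mutations and a fan of six chambers. Uniqueness of gluing is obtained in a graded skein algebra, from the basis theorem of Ishibashi--Yuasa \cite{IY25}. Finally, a theory of minimal positions \cite[Appendix B]{ISY} shows that the pieces into which a web is cut are invariants of the web.

\subsection{Main statement}
We give a shorter proof of their theorem, for surfaces with punctures, boundary, or both. From \cite{ISY} we use only the definitions.

\begin{introthm}[{\cite[Theorem 1]{ISY}}; Theorem~\ref{thm:main}]
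The map $\ba^\bD\colon\Lam\to\bQ^{I(\bD)}$ is bijective for every decorated triangulation $\bD$ of $\bSigma$.
\end{introthm}

The proof also gives closed formulas for the coordinates (Theorem~\ref{thm:formula}) and for their inverse on each triangle (Lemma~\ref{lem:invert}).

\subsection{Tools and techniques}

\subsubsection{Disjoint paths}
An intersection number is a minimum over all representatives, so the difficulty is to bound it from below. We do this by drawing red and blue paths along the lifted web, with paths of the same color disjoint. Such a system survives every elementary move, and each path is forced to meet the test web. Thus \emph{any} good position computes the coordinates, and uniqueness of the pieces becomes a consequence instead of a prerequisite. Certifying a minimal cut by a flow is a classical idea, applied to $\fsl_3$-webs in a disk by Khovanov--Kuperberg \cite{KK99}. What is added here is a two-colored version that treats branched test webs and is stable under the $\fsp_4$ moves.

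\subsubsection{Curvature and strands}
We use Kuperberg's curvature count \cite{Kup96}. In a triangle it turns a reduced web into a system of chords, no three of which meet pairwise; such systems are familiar in symplectic invariant theory (see \cite{PRW}). This gives a direct proof of the classification in \cite[Proposition 2.24]{IY25}. In terms of the numbers of chords, one formula covers all six chambers.

\subsubsection{Gluing}
Good positions and ladders come from \cite{Kup96,DS24,FS22,ISY}. For existence we take a gluing with the fewest crossbars. For uniqueness we follow pairs of wires that travel together, an idea due to Douglas--Sun \cite{DS24} for $\fsl_3$, and slide crossbars along them as in \cite{FS22}.

\section{Bounded \texorpdfstring{$\fsp_4$}{sp(4)}-laminations}

\subsection{Marked surfaces and diagrams}
A \emph{marked surface} $\bSigma=(\Sigma,\bM)$ consists of a compact oriented surface $\Sigma$ and a non-empty finite subset $\bM$ that meets every boundary component and may contain interior points. The components of $\partial\Sigma\setminus\bM$ are the \emph{boundary intervals}. Isotopies fix $\bM$. We fix an ideal triangulation $\tri$ without self-folded triangles; the boundary intervals are among its edges. The corners of a triangle are denoted by $A,B,C$. They may lie at the same marked point.

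A \emph{diagram} (a bounded $\fsp_4$-diagram) is a finite graph embedded in $\Sigma\setminus\bM$, possibly with vertex-free loops, that meets $\partial\Sigma$ exactly in its univalent vertices. Each edge has type~1 or type~2. An interior vertex is either \emph{trivalent}, with edges of types $1,1,2$, or a \emph{crossroad}, with four edges of type~1. A type~2 edge is a \emph{rung} if it joins two trivalent vertices, and a \emph{leg} if it joins a trivalent vertex to $\partial\Sigma$. An \emph{$H$} consists of two parallel rails of different types and a type~1 crossbar at which the rails exchange types (Figure~\ref{fig:local}).

Two diagrams are \emph{ladder-equivalent} if they are related by isotopies and the following moves.
\begin{itemize}
\item[(D1)] Exchange two adjacent parallel loop components.
\item[(D2)] Exchange two adjacent parallel arc components.
\item[(D3)] Insert or delete an $H$ at two adjacent ends on a boundary interval.
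\item[(D4)] Contract a rung to a crossroad, or resolve a crossroad into a rung in either of the two ways.
\end{itemize}
Contracting all rungs gives the \emph{crossroad form} of a diagram. The \emph{faces} are the pieces obtained by cutting $\Sigma$ along the diagram. A face is \emph{unmarked} if it contains no marked point.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\begin{scope}[xshift=-3.6cm]
\draw[two] (0,0)--(0,1.1); \draw[one] (0,1.1)--(0,2.2);
\draw[one] (1,0)--(1,1.1); \draw[two] (1,1.1)--(1,2.2);
\draw[one] (0,1.1)--(1,1.1);
\end{scope}
\draw[blue] (-0.5,0) node[left,black]{$A$}--(4.5,0) node[right,black]{$B$};
\foreach \x in {1,2,3} \draw[two] (\x,0)--(\x,0.5);
\draw[one] (3,0.5)--(1.2,2.3) node[left,black]{$a_1$};
\draw[one] (2,0.5)--(0.7,1.8) node[left,black]{$a_2$};
\draw[one] (1,0.5)--(0.2,1.3) node[left,black]{$a_3$};
\draw[one] (1,0.5)--(2.8,2.3) node[right,black]{$b_1$};
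\draw[one] (2,0.5)--(3.3,1.8) node[right,black]{$b_2$};
\draw[one] (3,0.5)--(3.8,1.3) node[right,black]{$b_3$};
\foreach \x/\y in {1.5/1,2.5/1,2/1.5} \draw[fill=pink] (\x,\y) circle (2pt);
\draw[dashed,thick,->] (2.95,1.95)--(1.25,0.25)--(-0.2,0.25);
\end{tikzpicture}
\caption{An $H$ (left) and a staircase of size $3$ (right). A path like the dashed one is used in the proof of Theorem~\ref{thm:formula}.}
\label{fig:local}
\end{figure}

\begin{dfn}\label{def:reduced}
A diagram is \emph{reduced} if no unmarked face of its crossroad form is a disk of either of the following kinds:
\begin{itemize}
\item[(i)] it is disjoint from $\partial\Sigma$ and has at most three corners;
\item[(ii)] it meets $\partial\Sigma$ in one segment, and has either at most one interior corner, or two interior corners and a leg among its sides.
\end{itemize}
\end{dfn}
These are the elliptic faces and the bordered $H$-faces of \cite[Section 2.2]{ISY}.

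\subsection{Curvature}
Measure angles in units of $\pi/4$. A corner of a face has angle $3$ if it lies between an edge of type~1 and an edge of type~2. All other corners, including those on $\partial\Sigma$, have angle $2$. The angles add up to $8$ at an interior vertex and to $4$ at a boundary vertex. The \emph{turn} at a corner of angle $\theta$ is $4-\theta$. For a face, or a subsurface $R$ made of faces, put
\[
\kappa(R):=8\chi(R)-(\text{sum of the turns along }\partial R).
\]
By Euler's formula, $\kappa(R)$ is the sum of $\kappa$ over the faces in $R$. In the same way, $\kappa$ is additive when a face is cut along arcs transverse to the diagram, each new corner having angle $2$.

\begin{lem}\label{lem:curv}
A diagram is reduced if and only if $\kappa(F)\le0$ for every unmarked face $F$. In that case the total turn along any disk made of unmarked faces is at least $8$.
\end{lem}

\begin{proof}
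Resolving a crossroad only replaces turns $2$ by pairs of turns $1$, so we may use the crossroad form. All turns of a face are positive, and a boundary segment contributes $4$. Hence an unmarked face with $\kappa>0$ is a disk with at most one boundary segment. If there is none, all turns are $2$, and $\kappa>0$ means (i). If there is one, $\kappa>0$ means that the interior turns add up to at most $3$. These turns are $2$, except that the first or last is $1$ when it is next to a leg. This gives (ii). The last assertion follows from additivity.
\end{proof}

\subsection{Laminations}
A \emph{staircase} of size $t$ (a tripod of degree $t$ in \cite{ISY}) is formed by two families $a_1,\dots,a_t$ and $b_1,\dots,b_t$ of parallel type~1 lines, as in Figure~\ref{fig:local}. The lines $a_i$ and $b_j$ cross at a crossroad if $i+j\le t$, and end at a common trivalent vertex if $i+j=t+1$.

The \emph{$n$-cable} $W^{(n)}$ of a diagram $W$ has $n$ parallel edges for each edge, an $n\times n$ grid for each crossroad, and a staircase of size $n$ for each trivalent vertex. Old faces keep their curvature and new faces have $\kappa=0$, so cabling preserves reducedness. A loop or arc component is \emph{peripheral} if it cuts off a disk neighborhood of one marked point.

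\begin{dfn}
A \emph{rational bounded $\fsp_4$-lamination} is a reduced diagram with a rational weight on each component, positive unless the component is peripheral. It is taken up to ladder-equivalence and the following relations.
\begin{itemize}
\item[(L1)] Two isotopic loops or arcs of the same type may be merged, adding their weights. A peripheral component of weight $0$ is discarded.
\item[(L2)] A component of weight $nu$ may be replaced by its $n$-cable with weight $u$.
\end{itemize}
The set of these laminations is $\Lam$.
\end{dfn}
Adding a peripheral component of given type and weight, close to a marked point, is an invertible operation on $\Lam$.

\subsection{Reduced diagrams in a triangle}
Let $T$ be a triangle. Choose non-negative integers $k_X,l_X$ for each corner $X$ and $t_{XY}$ for each side $XY$, such that
\begin{equation}\label{eq:min}
\min(t_{AB},t_{BC},t_{AC})=0.
\end{equation}
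Draw $\max(t_{AB},t_{AC})$ parallel type~1 arcs $a_1,a_2,\dots$ around $A$, numbered from the middle of $T$. Draw arcs $b_j$ around $B$ and $c_j$ around $C$ in the same way. Near $AB$, replace the ends of the $a_i$ and $b_j$ with $i,j\le t_{AB}$ by a staircase with legs on $AB$, and do likewise on the other sides. The result, which is empty or connected, is the \emph{core}. Between the core and each corner $X$, add $k_X$ \emph{corner arcs} of type~1 and $l_X$ of type~2, in any order. A diagram obtained in this way is \emph{standard}, with \emph{parameters} $(k,l,t)$.

In a crossroad form, a \emph{single strand} is a maximal path that follows type~1 edges straight through crossroads and, on reaching a trivalent vertex, ends along its leg. A \emph{double strand} is a loop or arc component of type~2. An \emph{$A$-strand} is a strand joining $AB$ to $AC$, and similarly for $B$ and $C$. A standard diagram has $l_A$ double $A$-strands and
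\begin{equation}\label{eq:s}
s_A:=k_A+\max(t_{AB},t_{AC})
\end{equation}
single ones. The numbers of its ends of types 1 and 2 on $AB$ are
\begin{equation}\label{eq:ends}
n_{AB}:=s_A+s_B-2t_{AB},\qquad \nu_{AB}:=l_A+l_B+t_{AB}.
\end{equation}

\begin{lem}\label{lem:triangle}
A diagram without rungs on $T$ is reduced if and only if it is standard.
\end{lem}

\begin{proof}
Consider the unmarked faces of a standard diagram. Those inside a staircase have $\kappa=0$. A strip between consecutive strands around one corner turns by at least $4$ at each of its two ends. The middle face turns by $2$ at the top of each staircase and by $4$ at each side without a staircase, hence by at least $8$ by \eqref{eq:min}. So the diagram is reduced. Conversely, let $W$ be reduced.

\smallskip\noindent\textbf{Step 1.}
A simple closed curve in $W$ contains no leg, so its turns are $0$ or $\pm2$. By Lemma~\ref{lem:curv} it turns at least four times. Hence strands are embedded arcs, two strands meet at most once (in a crossroad or along a leg), and no three strands meet pairwise.

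\smallskip\noindent\textbf{Step 2.}
By Lemma~\ref{lem:curv}, a simple path in $W$ with both ends on one side turns by at least $4$ toward the disk it cuts off. A strand turns only at the top of a leg, by $\pm1$. So each strand is an $A$-, $B$- or $C$-strand. Changing strands at a vertex contributes at most $2$, which gives:
\begin{itemize}
\item[$(*)$] If two strands run from a common vertex to distinct points of one side, then both end there in legs. At the top of each leg, the third edge lies outside the region enclosed by the two strands and the side.
\end{itemize}

\smallskip\noindent\textbf{Step 3.}
We claim that the $A$-strands are pairwise disjoint. Otherwise, among those that meet another $A$-strand, choose $a$ so that the region $R_a$ between $a$ and $A$ is minimal under inclusion. Let $a'$ be an $A$-strand meeting $a$. They meet once and $a'\not\subset R_a$, so on one of the two sides $a$ ends strictly nearer to $A$ than $a'$. By $(*)$, it ends there in a leg whose third edge points into $R_a$. The strand through that edge cannot meet $a$ again. It is therefore an $A$-strand inside $R_a$, contrary to the choice of $a$. The same holds for $B$ and $C$.

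\smallskip\noindent\textbf{Step 4.}
Number the strands $a_i,b_i,c_i$ from the middle of $T$, and let $t=t_{AB}$ be the number of legs on $AB$. By Step~3, each of these legs is shared by an $A$-strand and a $B$-strand. Conversely, if $a_i$ meets $b_j$, then both end in legs on $AB$ by $(*)$. Moreover, $a_{i'}$ then meets $b_{j'}$ for all $i'\le i$ and $j'\le j$, because the strands around each corner are nested. Hence the strands ending in these legs are $a_1,\dots,a_t$ and $b_1,\dots,b_t$. Their order along $AB$ forces $a_i$ to share its leg with $b_{t+1-i}$, and so $a_i$ crosses $b_j$ exactly when $i+j\le t$. The other sides are alike, and \eqref{eq:min} holds since $a_1,b_1,c_1$ do not meet pairwise.

Finally, the strands meeting a given strand are pairwise disjoint, so their ends determine the order in which it meets them. Thus $W$ is isotopic to a standard diagram.
\end{proof}

\subsection{Good position}
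Thicken each interior edge of $\tri$ to a biangle, and call the sides of the triangles \emph{gates}. A \emph{ladder} in a biangle consists of parallel rails from one gate to the other, with any number of $H$'s between adjacent rails, placed at distinct heights. A diagram is in \emph{good position} if it is standard in each triangle and a ladder in each biangle. It need not be reduced.

Let $\Par_\bQ$ be the set of families $\tau=(k,l,t)_T$ of rational parameters, one tuple for each triangle, such that \eqref{eq:min} holds and the numbers \eqref{eq:ends} agree on the two sides of every interior edge. Let $\Par_+\subset\Par_\bQ$ consist of the families of non-negative integers. The parameters of a diagram in good position belong to $\Par_+$.

\begin{prop}\label{prop:good}
Every reduced diagram can be put in good position by isotopy and \textup{(D4)}.
\end{prop}

\begin{proof}
Use these operations to minimize $2N_1+3N_2$, where $N_i$ is the number of transverse intersections of type~$i$ edges with the interior edges of $\tri$. Thicken the latter so that the biangles contain only parallel rails, and contract the rungs lying inside triangles.

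Suppose that the piece in a triangle has a face $F$ as in Definition~\ref{def:reduced}. It is not a face of the whole diagram, so it is of kind (ii) and borders a biangle. If it has a crossroad at a corner, resolve this by a rung pointing away from $F$. Pushing $F$ across the gate now changes the types of the points on that gate in one of the following ways, up to reflection:
\[
11\to\emptyset,\quad 22\to\emptyset,\quad 11\to2,\quad 12\to1,\quad 22\to11,\quad 12\to21.
\]
Either gate of a ladder may serve as the edge of $\tri$, so the first five contradict minimality. The last moves an $H$ into the ladder. It preserves $N_1$ and $N_2$ and lowers the number of vertices in triangles, a crossroad counting as two. After finitely many such steps all pieces in triangles are reduced, and Lemma~\ref{lem:triangle} applies.
\end{proof}

\section{Intersection pairing with \texorpdfstring{$\fso_5$}{so(5)}-webs}

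\subsection{Intersection coordinates}
A \emph{decorated triangulation} $\bD$ specifies a corner and a sign in each triangle of $\tri$. This amounts to naming the corners $A,B,C$, where $A$ is the specified corner and the order is counterclockwise for $+$ and clockwise for $-$. We call the two kinds of edges of an $\fso_5$-web \emph{light} and \emph{heavy}; in \cite{ISY} they are drawn as double and single green lines, respectively. The \emph{test webs} of $\bD$, indexed by a set $I(\bD)$, are the following.
\begin{itemize}
\item For each edge $XY$ of $\tri$, a light arc $V^{\mathrm l}_{XY}$ and a heavy arc $V^{\mathrm h}_{XY}$ along it.
\item For each triangle, the webs $V_1$ and $V_2$ of Figure~\ref{fig:test}. The web $V_1$ has a heavy edge $xB$ and light edges $xA,xC$. The web $V_2$ has heavy edges $xA,yB$ and light edges $xy,xC,yC$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
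\foreach \s in {0,6}{
\begin{scope}[xshift=\s cm]
\draw[blue] (90:1.8)--(210:1.8)--(330:1.8)--cycle;
\node at (90:2.1){$A$}; \node at (210:2.15){$B$}; \node at (330:2.15){$C$};
\end{scope}}
\draw[heavy] (0,0)--(210:1.8);
\draw[light] (90:1.8)--(0,0)--(330:1.8);
\node at (0.25,0.15){$x$}; \node at (0,-1.4){$V_1$};
\begin{scope}[xshift=6cm]
\draw[heavy] (90:1.8)--(90:0.6) (210:1.8)--(210:0.6);
\draw[light] (90:0.6)--(210:0.6)--(330:1.8)--cycle;
\node at (-0.27,0.68){$x$}; \node at (-0.72,-0.08){$y$}; \node at (0,-1.4){$V_2$};
\end{scope}
\end{tikzpicture}
\caption{The test webs of a triangle. Heavy edges are thick.}
\label{fig:test}
\end{figure}

A transverse intersection of a diagram with a test web $V$ costs $1/2$ if a type~1 edge meets a light edge, and $1$ otherwise. The \emph{intersection number} $\bi(W,V)$ is the least total cost of a diagram without crossroads that is ladder-equivalent to $W$ and transverse to $V$. In \cite[Section 3]{ISY}, $V$ also varies in its ladder-equivalence class. A test web has no loop, no rung (heavy edge between trivalent vertices) and no end on a boundary interval, so none of (D1)--(D4) applies to it. An isotopy of $V$ can be traded for an isotopy of $W$, so we may move $V$ or keep it fixed as convenient.

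Put $\ba^\bD(W):=(\bi(W,V))_V\in\bQ^{I(\bD)}$. For a lamination $L$ with components $W_\alpha$ and weights $u_\alpha$, put $\ba^\bD(L):=\sum_\alpha u_\alpha\,\ba^\bD(W_\alpha)$. Corollary~\ref{cor:linear} below confirms that this respects cabling.

\begin{thm}[Proof in Section~\ref{subsec:proof}]\label{thm:main}
The map $\ba^\bD\colon\Lam\to\bQ^{I(\bD)}$ is bijective.
\end{thm}

\subsection{Routings}
Let $\widetilde W$ be the preimage of a diagram $W$ in the universal cover of $\Sigma\setminus\bM$. Identify a triangle $T$ with one of its lifts, so that $A,B,C$ become three distinct ideal points. A \emph{thread} is a set of edges of $\widetilde W$ that has even valency at every interior vertex. It \emph{separates} two points, possibly ideal, if a transverse path between them meets it an odd number of times. This parity is independent of the path, since the cover is simply connected.

\begin{dfn}
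A \emph{routing} of $W$ is a finite family of threads, each red or blue, such that
\begin{itemize}
\item[(R1)] no type~1 edge belongs to two threads;
\item[(R2)] no crossroad, and no type~2 edge taken with its endpoints, meets two threads of the same color.
\end{itemize}
A \emph{coloring} of a standard diagram is a set of pairwise disjoint red strands together with a set of pairwise disjoint blue strands, where only double strands may have both colors.
\end{dfn}

\begin{lem}\label{lem:routing}
Let $W$ be in good position, and fix a coloring of $W\cap T$. Every diagram ladder-equivalent to $W$ has a routing with one red thread for each red strand and one blue thread for each blue strand, such that the thread of an $X$-strand separates $X$ from the other two corners of $T$.
\end{lem}

\begin{proof}
We first treat $W$ itself. The lifted triangles and biangles are arranged in a tree. We extend the colored strands away from $T$, one piece at a time, keeping paths of the same color disjoint and using each type~1 edge at most once.
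\begin{itemize}
\item \emph{At an $H$}, the paths stay on their rails, unless the incoming type~2 rail carries both a red and a blue path. In that case one of these two takes the crossbar. If the other rail carries a path, we send across the one of the opposite color.
\item \emph{In a triangle entered through a side $XY$}, the paths follow the strands. At a leg on $XY$, a red path takes the $X$-strand and a blue path takes the $Y$-strand. An $X$-strand and a $Y$-strand meet only if both start from legs on $XY$, so paths of the same color do not meet.
\end{itemize}
A path that touches a type~2 edge runs along it, so the paths form a routing. They never return to $T$, so they separate the corners as claimed.

Now apply a move to a diagram with a routing, and hence to all its lifts. Under an isotopy, (D1) or (D2), move the threads with the edges. Under (D4), keep the four outer edges of each thread and let parity decide whether it contains the rung. Conditions (R1) and (R2) are unaffected. When (D3) deletes an $H$, truncate the threads. When it inserts an $H$, extend them by the first rule above. In each case we obtain a routing, and each thread separates the same corners as before.
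\end{proof}

\subsection{Coordinates of a diagram in good position}
In each triangle put
\[
p_X:=s_X+2l_X,\qquad \mu:=\min(t_{AC},t_{BC}),\qquad z:=l_A+l_B+\mu .
\]

\begin{thm}\label{thm:formula}
If $W$ is in good position, then for each triangle and each of its sides $XY$,
\begin{equation}\label{eq:formula}
\begin{aligned}
\bi(W,V^{\mathrm l}_{XY})&=\tfrac12(p_X+p_Y),&
\bi(W,V_1)&=\tfrac12(p_A+p_C)+p_B-l_B,\\
\bi(W,V^{\mathrm h}_{XY})&=p_X+p_Y-\nu_{XY},\qquad&
\bi(W,V_2)&=p_A+p_B+p_C-z.
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
\textbf{Upper bounds.} We draw each test web away from the crossroads of $W$, which can then be resolved at no cost. Along the gate $XY$, the light and heavy arcs cost $n_{XY}/2+\nu_{XY}$ and $n_{XY}+\nu_{XY}$, which are the stated values. A path from the middle face to the corner $X$ across the $X$-strands costs $p_X/2$ if it is light and $s_X+l_X=p_X-l_X$ if it is heavy. Placing the vertices in the middle face therefore gives the stated value for $V_1$, and for $V_2$ when $\mu=0$.

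If $\mu>0$, place both vertices of $V_2$ just beyond the middle of $c_\mu$, on the side of $C$. The edge $xy$ costs nothing, and $xC,yC$ together cost $p_C-\mu$. Let $xA$ run beside $c_\mu$ to the side $AC$, and then along this side to $A$ (compare Figure~\ref{fig:local}). It crosses $t_{AC}-\mu$ strands in the staircase, then $\mu$ legs, then $s_A+l_A-t_{AC}$ further strands. So it still costs $p_A-l_A$. Likewise $yB$ costs $p_B-l_B$, and the total is as stated.

\smallskip\noindent\textbf{Lower bounds.}
Keep the test web $V$ fixed and lift it along with $T$. Let $W'$ be a diagram without crossroads, ladder-equivalent to $W$ and transverse to $V$, with a routing from Lemma~\ref{lem:routing}. Give each heavy edge of $V$ a color. Let each thread \emph{pay} $1/2$ whenever it crosses a light edge, and $1$ whenever it crosses a heavy edge of its own color. By (R1) and (R2), the payments at an intersection point do not exceed its cost. So it suffices to bound the total payment from below. We use two colorings.

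\smallskip\noindent\emph{First coloring.}
Give every double strand both colors. Give each of the three families of single strands one color, so that the $B$-family is red and families that meet have different colors. This is possible by \eqref{eq:min}. There are $p_X$ threads for the corner $X$. Each thread for $X$ or $Y$ crosses $V^{\mathrm l}_{XY}$, which gives the bound for this arc.

For $V_1$, color the heavy edge red. Each of the $p_A+p_C$ threads for $A$ or $C$ crosses the light path $AxC$ and pays at least $1/2$. Each of the $p_B-l_B$ red threads for $B$ either crosses $xB$, or separates $x$ from both $A$ and $C$ and so crosses both light edges. It pays at least $1$.

\smallskip\noindent\emph{Second coloring.}
Color red all $A$-strands and all $C$-strands disjoint from them. Color blue all $B$-strands and all double $C$-strands. There are
\[
s_A+l_A+s_C+l_C-t_{AC}=p_A+p_C-\nu_{AC}
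\]
red threads, each separating $A$ from $C$, and $s_B+l_B+l_C$ blue threads, each separating $B$ from $C$. The red threads give the bound for $V^{\mathrm h}_{AC}$. Permuting the letters gives it for the other sides.

Both $V_2$ and its formula are symmetric in $A$ and $B$, so assume $\mu=t_{AC}$. Color $xA$ red and $yB$ blue. A red thread either crosses $xA$, or separates $x$ from $C$ and so crosses both light paths $xC$ and $xyC$. It pays at least $1$, and so does each blue thread for the same reason. The number of threads is $p_A+p_B+p_C-z$.
\end{proof}

\begin{cor}\label{cor:linear}
If $W$ is reduced with components $W_\alpha$, then $\ba^\bD(W)=\sum_\alpha\ba^\bD(W_\alpha)$ and $\ba^\bD(W^{(n)})=n\,\ba^\bD(W)$.
\end{cor}

\begin{proof}
Put $W$ in good position. Each $W_\alpha$ is then in good position, and each core lies in a single component. The right-hand sides of \eqref{eq:formula} are sums of a linear function of $(k,l)$ and a positively homogeneous function of $t$. This proves the first identity.

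Resolving the crossroads on a diagonal splits a square grid into two staircases, so cabling respects (D4). It multiplies the parameters of a standard diagram by $n$. The cable of an $H$ is the crossroad form of the ladder in which $n$ type~1 rails pass $n$ type~2 rails through $n^2$ $H$'s: both are dual to the part of the square lattice inside the parallelogram spanned by $(n,0)$ and $(n,n)$. So $W^{(n)}$ has a good position with $n$ times the parameters of $W$.
\end{proof}

\subsection{Inverting the formulas}
By \eqref{eq:s} and \eqref{eq:ends}, the right-hand sides of \eqref{eq:formula} make sense for rational parameters. They define a map $\Phi\colon\Par_\bQ\to\bQ^{I(\bD)}$.

\begin{lem}\label{lem:invert}
The map $\Phi$ is bijective.
\end{lem}

\begin{proof}
The two coordinates of an edge are $n/2+\nu$ and $n+\nu$. They agree for two adjacent triangles exactly when $n$ and $\nu$ do, so it suffices to treat one triangle. Its eight coordinates are an invertible linear function of
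\[
p_A,\ p_B,\ p_C,\ \nu_{AB},\ \nu_{BC},\ \nu_{AC},\ l_B,\ z.
\]
Give these arbitrary rational values. Once $l_A$ and $l_C$ are chosen, $t_{XY}=\nu_{XY}-l_X-l_Y$ is determined, and then so is $k_X$. The two remaining conditions are the definition of $z$ and \eqref{eq:min}. Together they are equivalent to
\[
z=\min(\nu_{AC}+l_B,\ \nu_{BC}+l_A)-l_C,\qquad \min(\nu_{AB},z)=l_A+l_B .
\]
This system has exactly one solution:
\[
l_A=\min(\nu_{AB},z)-l_B,\qquad l_C=\min(\nu_{AC}+l_B,\ \nu_{BC}+l_A)-z.\qedhere
\]
\end{proof}

\section{Reconstruction from coordinates}

\subsection{Reconstruction (surjectivity)}

\begin{prop}\label{prop:exist}
Every $\tau\in\Par_+$ is the family of parameters of a reduced diagram in good position.
\end{prop}

\begin{proof}
Draw standard diagrams with parameters $\tau$. The sequences of types on the two gates of a biangle are rearrangements of each other, so some ladder joins them. Among all diagrams in good position with parameters $\tau$, choose one with the fewest $H$'s in its ladders.

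Suppose that it has an unmarked face $F$ with $\kappa(F)>0$. Then $F$ is a disk. Cut it along the gates, and along parallel arcs separating the $H$'s of each ladder. If a piece $Q$ has $j$ segments on these cuts or on $\partial\Sigma$, then
\begin{equation}\label{eq:piece}
\kappa(Q)\le 2-j,
\end{equation}
with equality only if $Q$ is a rectangle with no further corners, or one of the two halves of an $H$ between its rails. Indeed, for $j\ge2$ we have $\kappa(Q)\le8-4j$. Half of an $H$ has $j=1$ and $\kappa=1$. Any other piece with $j\le1$ lies in a triangle and has $\kappa\le0$ by Lemma~\ref{lem:triangle}.

The pieces are arranged in a tree, so summing \eqref{eq:piece} gives $\kappa(F)\le2-b$, where $b$ is the number of boundary segments of $F$. If $b=0$, then $\kappa(F)$ is even, because the type changes an even number of times around $F$. Hence $b\le1$ and equality holds for every piece. Thus $F$ is a chain of rectangles leading from an $H$ to $\partial\Sigma$ or to a second $H$ (a different one, as $\Sigma$ is orientable).

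Erase the crossbars at the ends of $F$ and exchange the types of its two long sides. In the triangles this only reorders corner arcs. The result is in good position with the same parameters and fewer $H$'s, a contradiction.
\end{proof}

\subsection{Uniqueness (injectivity)}

\begin{prop}\label{prop:unique}
Two reduced diagrams $W,W'$ in good position with the same parameters $\tau$ are related by isotopy, \textup{(D1)} and \textup{(D2)}.
\end{prop}

\begin{proof}
\textbf{Step A: wires.}
View each $H$ in a ladder as a crossing of a type~1 \emph{wire} with a type~2 wire. Wires continue through triangles along corner arcs, and stop at cores and at $\partial\Sigma$. Wires of the same type never cross, so the route of the wire through the $i$-th point of a given type on a gate depends only on $\tau$. This identifies the wires of $W$ with those of $W'$.

Take a type~1 point and a type~2 point on a gate. Follow their wires in both directions for as long as they pass through the same biangles and the same corners. We call this a \emph{run}; the runs too depend only on $\tau$. A run either closes up or has two ends. An end lies on $\partial\Sigma$, or faces a triangle in which the wires are not corner arcs at a common corner. In the second case we call it \emph{fixed}. The order of the two wires at a fixed end depends only on $\tau$, since a side meets the corner arcs at one corner, then the core, then the corner arcs at the other corner.

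Suppose that a third wire, possibly another part of one of the two, crosses a wire of a run. In one direction it enters the gap between the two wires. It cannot cross the other one, which has its own type, and there is no core in the gap. Therefore:
\begin{itemize}
\item[$(**)$] The third wire stays in the gap, in a run with the wire it crossed, until it crosses that wire again or the original run ends.
\end{itemize}

\smallskip\noindent\textbf{Step B: crossings.}
We claim that if the two wires of a run in a reduced diagram cross, then they do so exactly once and the run has two fixed ends. Otherwise some part of a run leads from a crossing to the next crossing or to $\partial\Sigma$. Among all runs, choose such a part that passes the fewest heights of $H$'s. The gap is empty next to a crossing, so by $(**)$ a third wire crossing this part would give a shorter one. Hence the two wires bound a face made of rectangles and one or two halves of an $H$. It has $\kappa>0$, a contradiction.

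\smallskip\noindent\textbf{Step C: triangles.}
A \emph{disagreement} is a pair of corner arcs at a common corner whose orders in $W$ and $W'$ differ. Its two arcs have different types. If there is a disagreement, there is one whose arcs are adjacent in $W$. Consider its run.

Suppose that the run has a fixed end. The orders agree there, so the wires cross in $W$ or in $W'$. By Step~B both ends are fixed, and the wires then cross exactly once in each diagram. The disagreements on the run are precisely the corners between these two crossings. In $W$, the gap is empty both at the crossing and at our corner. By $(**)$ and Step~B, no third wire crosses the part between them, so this part is an empty strip. Slide the $H$ along the strip, through our corner, into the next biangle. This isotopy reverses the order at exactly the corners passed, all of which were disagreements.

Suppose that the run has no fixed end. By Step~B its wires cross in neither diagram, so all its corners are disagreements. By $(**)$ and Step~B, no third wire crosses them. In $W$ they are therefore adjacent parallel loops or arcs, and we exchange them by (D1) or (D2).

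In both cases $W$ stays reduced and in good position, and the number of disagreements drops. So we may assume that $W$ and $W'$ coincide in every triangle.

\smallskip\noindent\textbf{Step D: biangles.}
In each biangle the two ladders now have the same ends, and no two wires cross twice. So the ends determine which wires cross. The wires crossing a given wire are pairwise disjoint, so the ends also determine the order of the crossings along it. Hence the ladders are isotopic.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{cor}\label{cor:integral}
The coordinate vectors of reduced diagrams form the set $\Phi(\Par_+)$. Two reduced diagrams with the same coordinates are related by isotopy, \textup{(D1)}, \textup{(D2)} and \textup{(D4)}.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:good} and Theorem~\ref{thm:formula}, a reduced diagram has a good position, and its coordinate vector is $\Phi(\tau)$ for the parameters $\tau$ of that position. By Lemma~\ref{lem:invert}, this vector determines $\tau$. Now apply Propositions~\ref{prop:exist} and~\ref{prop:unique}.
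\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ consist of one peripheral component of each type around every marked point. Its family of parameters $\pi$ has $k=l=1$ and $t=0$ everywhere. Write $L+uP$ for the lamination obtained from $L$ by adding $P$ with weight $u\in\bQ$. The map $\Phi$ is positively homogeneous, and
\[
\Phi(\tau+u\pi)=\Phi(\tau)+u\Phi(\pi),\qquad \ba^\bD(L+uP)=\ba^\bD(L)+u\Phi(\pi).
\]

Given $v\in\bQ^{I(\bD)}$, let $\tau=\Phi^{-1}(v)$. Its entries $t$ are non-negative by \eqref{eq:min}, so $n(\tau+N\pi)\in\Par_+$ for suitable positive integers $N$ and $n$. Take a reduced diagram with these parameters, give its components weight $1/n$, and add $-NP$. By Corollary~\ref{cor:linear}, this lamination has coordinates $v$.

Finally, suppose that $\ba^\bD(L)=\ba^\bD(L')$. For large $N$, the laminations $L+NP$ and $L'+NP$ have representatives with positive weights, by (L1). By (L2), they are represented by reduced diagrams $W$ and $W'$ in which all weights are $1/n$, for a common $n$. Corollary~\ref{cor:linear} gives $\ba^\bD(W)=\ba^\bD(W')$, so $L+NP=L'+NP$ by Corollary~\ref{cor:integral}. Adding $-NP$ gives $L=L'$.
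\end{proof}

\end{document}
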